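\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathit{OPT}_{\sigma}}

\title{Capacitated Online Recoloring by Flipping the Cheaper Component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the main theorem of Rajaraman and Wasim~\cite{RW} on \emph{capacitated online recoloring}. The edges of a bipartite graph on $n$ weighted vertices arrive one at a time. An algorithm must keep a proper $2$-coloring in which neither color is too heavy, and it pays the weight of each vertex it recolors. The theorem says that, with $(1+\eps)$-resource augmentation, a deterministic algorithm attains the optimal competitive ratio $O(\log n)$.

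Our algorithm resolves every monochromatic edge by the same rule: it flips the cheaper of the two components, where a vertex is priced at twice its weight if it has its starting color and at minus its weight otherwise. When a color overflows, it restarts from a nearly balanced coloring. The analysis rests on one invariant, that no component has negative price, and one doubling argument. It is self-contained and gives the ratio $2+80\eps^{-1}\log_2(2n)$ in polynomial time, for arbitrary positive weights.
\end{abstract}

\section{Introduction}

A cloud scheduler is often told that two virtual machines must run on different clusters. Such anti-affinity requests arrive over time, migrating a machine is expensive, and a cluster can host only so much. Azar, Machluf, Patt-Shamir and Touitou~\cite{AMPT} modeled these requests as a coloring problem, with machines as vertices, clusters as colors and requests as edges. Rajaraman and Wasim~\cite{RW} showed that for two clusters of bounded capacity, a little spare room suffices for a logarithmic competitive ratio. This paper gives a simpler proof of that result.

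\paragraph{Online Recoloring.}
An instance has a set $V$ of $n$ vertices, weights $w:V\to\mathbb{R}_{>0}$, an initial coloring $c_0:V\to\{1,2\}$, and a sequence $\sigma$ of $T$ edges, called requests. Let $G_t$ be the graph on $V$ formed by the first $t$ requests. After request $t$, an online algorithm must output a proper $2$-coloring of $G_t$. Changing the color of $v$ costs $w(v)$. We write $w(S)=\sum_{v\in S}w(v)$.

\paragraph{Capacities and Resource Augmentation.}
The \emph{load} of a color is the total weight of its vertices. Let $B=w(V)/2$. As in~\cite{RW}, the graph $G_T$ is promised to have a proper coloring with both loads at most $B$, and $\OPT$ is the least cost of an offline algorithm whose outputs have loads at most $B$. For $\eps\in(0,1)$, an algorithm is \emph{$(1+\eps)$-resource augmented} if its outputs have loads at most $(1+\eps)B$. It is \emph{$\alpha$-competitive} if it pays at most $\alpha\,\OPT$ on every instance, with no additive term.

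\subsection{Related Work}

\paragraph{Online Recoloring.}
Azar et al.~\cite{AMPT} proved that the competitive ratio without capacities is $\Theta(\log n)$. Patt-Shamir, Ros\'en and Umboh~\cite{PRU} refined their analysis in order to study extra colors. The plan of bounding the cost through the set of vertices that are ever recolored comes from this line of work, and our set $Y$ below plays that role. Rajaraman and Wasim~\cite{RW} proved the capacitated theorem, and we know of no other proof of it. We keep their observation that an overflow certifies $\OPT=\Omega(\eps B)$. Their paper also treats fully dynamic recoloring and $\Delta$-recoloring, which we do not consider.

\paragraph{Online Balanced Graph Partitioning.}
Henzinger, Neumann and Schmid~\cite{HNS} studied the analogous problem for affinity requests on unweighted vertices. For two servers they obtained the ratio $O(\eps^{-1}\log n)$ by combining two algorithms, one with periodic majority votes and one with rebalancing. We take from them the idea of rebalancing to the balanced solution nearest the initial one, and the way to account for its cost~\cite[Section~3.2.2]{HNS}. To rebalance in polynomial time we use standard knapsack rounding~\cite{IK}.

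\paragraph{Work Function Algorithms.}
Our prices are a form of the generalized work function rule of Chrobak and Larmore~\cite{CL}, with the parameter $\lambda=1/3$ that they used for two-point requests; see~\cite[Section~1.4]{Sitters}. We need none of the theory of work functions.

\subsection{Our results}

Our main result is a new proof of~\cite[Theorem~3]{RW}, in the following explicit form. Logarithms are to base~$2$.

\begin{theorem}\label{thm:main}
For every $\eps\in(0,1)$, weighted capacitated online $2$-recoloring has a deterministic $(1+\eps)$-resource augmented algorithm with competitive ratio at most $2+80\eps^{-1}\log(2n)$. The algorithm uses $O(n^2/\eps)$ arithmetic operations per request.
\end{theorem}

For constant $\eps$ this ratio is asymptotically optimal, by the following bound from~\cite{AMPT,RW}. For completeness, Appendix~\ref{app:lower} gives the known argument.

\begin{theorem}\label{thm:lower}
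With any amount of resource augmentation, every deterministic or randomized algorithm for capacitated online $2$-recoloring has competitive ratio $\Omega(\log n)$.
\end{theorem}

\subsection{Technical Overview}

Flipping the lighter component at each monochromatic edge is not competitive, since one badly colored component can absorb many light ones. The algorithm of~\cite{RW} therefore keeps a weight estimate for each component, and recomputes the best coloring of the component whenever its weight grows by a factor $1+\eps/4$. At the first overflow it switches to a second algorithm, which separates light components from heavy ones. The analysis proves a monotonicity property, bounds the drift between recomputations, and uses five types of charges. Each charge is restricted to vertices above a weight threshold.

We change the choice of component instead. A displaced vertex lowers the price of its component, so a component that keeps displacing others eventually becomes the cheaper one to flip. Estimates, recomputations and the second algorithm are then unnecessary. The analysis has three steps.
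\begin{enumerate}
\item Component prices stay nonnegative (Lemma~\ref{lem:price}).
\item Hence the set $Y$ of vertices that ever disagree with the final offline coloring has weight $O(\OPT/\eps)$ (Lemma~\ref{lem:Y}).
\item Every monochromatic request touches a component inside $Y$, so the union-by-size argument can be run within $Y$ (Lemma~\ref{lem:flips}).
\end{enumerate}
The last step covers the whole execution at once, across restarts. Within $Y$ it charges the component with \emph{fewer vertices}, whichever one was flipped, so weights need no special treatment.

\subsection{Open Problems}

We do not know the optimal dependence on $\eps$. For affinity requests there is a deterministic lower bound of $\Omega(1/\eps+\log n)$~\cite{HNS}. Is the ratio $O(1/\eps+\log n)$ achievable for recoloring?

\section{Capacitated 2-Recoloring}

\subsection{Preliminaries}

For colorings $c$ and $c'$, let $d(c,c')$ be the total weight of the vertices on which they differ. Fix an optimal offline algorithm and let $c^*$ be its final coloring. Then $c^*$ is proper for every $G_t$ and has loads at most $B$. The set $X=\{v: c_0(v)\neq c^*(v)\}$ satisfies
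\[
w(X)=d(c_0,c^*)\le\OPT .
\]
Given a current coloring $c$, call a vertex $v$ \emph{wrong} if $c(v)\ne c^*(v)$. Call a connected component wrong if all its vertices are wrong.

\paragraph{Component Merges.}
Components only merge, so any two of them, even taken at different times, are nested or disjoint. To \emph{flip} a component is to change the color of all its vertices. A request is a \emph{conflict} if its endpoints have the same color when it arrives.

\begin{observation}\label{obs:conflict}
Suppose $c$ is proper for $G_{t-1}$ and request $t$ is a conflict. Then it joins two distinct components of $G_{t-1}$, one of which is wrong. Flipping either one makes $c$ proper for $G_t$.
\end{observation}

\begin{proof}
Two proper $2$-colorings of a connected graph agree everywhere or nowhere, so in each component all vertices are wrong or none are. The endpoints of the request have equal colors in $c$ and different colors in $c^*$, so exactly one of them is wrong. This gives the first claim. Flipping either component separates the endpoints and keeps all earlier edges properly colored.
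\end{proof}

\paragraph{Rebalancing Subroutine.}
Round each weight down to a multiple of $\delta=\eps B/(2n)$. Among the proper colorings $h$ of $G_t$ whose two rounded loads are at most $B$, the subroutine \texttt{Rebalance} returns one that minimizes $d(c_0,h)$. The distance uses the true weights.

\begin{lemma}\label{lem:rebalance}
\textup{\texttt{Rebalance}} returns a proper coloring $h$ of $G_t$ with loads at most $(1+\eps/2)B$ and $d(c_0,h)\le\OPT$. It can be implemented with $O(n^2/\eps)$ operations.
\end{lemma}

\begin{proof}
The coloring $c^*$ is a candidate, so $h$ exists and $d(c_0,h)\le\OPT$. Rounding changes a load by at most $n\delta=\eps B/2$.

To find $h$, add the components one at a time, trying both colorings of each. For each of the $O(n/\eps)$ multiples of $\delta$ in $[0,B]$, record the least distance to $c_0$ among the partial colorings that give color~$1$ that rounded load. At the end, the rounded load of color~$1$ determines that of color~$2$. Take the best entry for which both are at most $B$.
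\end{proof}

\subsection{An $O(\log n)$-Competitive Algorithm for Online Recoloring}

\paragraph{Notation and Definitions.}
The algorithm keeps its current coloring $c$ and a \emph{home} coloring $h$, both initially $c_0$. The \emph{price} of a vertex is
\[
p(v)=\begin{cases} 2w(v) & \text{if } c(v)=h(v),\\ -w(v) & \text{otherwise,}\end{cases}
\]
and the price of a set is $p(S)=\sum_{v\in S}p(v)$.

\paragraph{Algorithm \texttt{Flip-Cheaper}.}
On each request, perform the following two steps and output $c$.
\begin{enumerate}
\item If the request is a conflict between components $P$ and $Q$, flip the one with the smaller price, breaking ties arbitrarily. In all cases, add the edge to the graph.
\item If a load of $c$ exceeds $(1+\eps)B$, set both $c$ and $h$ to the output of \texttt{Rebalance}.
\end{enumerate}
By Observation~\ref{obs:conflict} and Lemma~\ref{lem:rebalance}, $c$ is proper after each step and every output has loads at most $(1+\eps)B$. Apart from \texttt{Rebalance}, a request takes $O(n)$ operations.

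\paragraph{Analysis.}
We pay for the two steps separately, which can only overestimate the cost. A \emph{moment} is the start of the execution or the end of a step. The calls to \texttt{Rebalance} cut the execution into \emph{phases} $0,1,\dots,k$. Each phase starts with $c=h$, and $h$ is fixed during it. Let $Y$ be the set of vertices that are wrong at some moment, let $F$ be the total cost of the flips in Step~1, and let $L=\log(2n)$.

\begin{lemma}\label{lem:price}
At every moment, every component has nonnegative price.
\end{lemma}

\begin{proof}
All prices are positive when a phase starts, and a merge without a flip adds two prices. Changing the color of $v$ turns $p(v)$ into $w(v)-p(v)$. So if $Q$ is flipped and merged with $P$, the new component has price $p(P)+w(Q)-p(Q)$ in terms of the old prices. This is positive because $p(Q)\le p(P)$.
\end{proof}

\begin{lemma}\label{lem:Y}
$w(Y)\le 6\,\OPT/\eps$.
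\end{lemma}

\begin{proof}
Consider a component $P$ that is wrong at some moment of phase~$0$, where $h=c_0$. A vertex $v\in P$ has $c(v)\neq c^*(v)$, so $c(v)=c_0(v)$ exactly when $v\in X$. By Lemma~\ref{lem:price},
\[
0\le p(P)=2w(P\cap X)-w(P\setminus X),\qquad\text{that is,}\qquad w(P)\le 3w(P\cap X).
\]
The union of all such components is the set $Y_0$ of vertices that are wrong at some moment of phase~$0$. The inclusion-maximal ones partition $Y_0$, and summing over them gives $w(Y_0)\le 3w(X)\le 3\,\OPT$.

If there is only one phase, then $Y=Y_0$ and we are done. Otherwise, at the end of phase~$0$ some color has load more than $(1+\eps)B$ in $c$ and at most $B$ in $c^*$. The wrong vertices then weigh more than $\eps B$. Hence $\eps B<w(Y_0)\le 3\,\OPT$, and $w(Y)\le 2B<6\,\OPT/\eps$.
\end{proof}

\begin{lemma}\label{lem:flips}
$F\le 4L\,w(Y)$.
\end{lemma}

\begin{proof}
Within a phase, the prices of a vertex $v$ just before its successive flips are
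\[
2w(v),\ -w(v),\ 2w(v),\ -w(v),\ \dots
\]
The first $j$ of these add up to at least $jw(v)/2$, which is half the cost of the $j$ flips. Summing over vertices and phases, and then using $p(v)\le 2w(v)$, we get
\[
F\le 2\sum\min\{p(P),p(Q)\}\le 4\sum\min\{w(P),w(Q)\}.
\]
Here the sums are over all conflicts, and the two components $P,Q$ and their prices are taken just before the conflict.

By Observation~\ref{obs:conflict}, at least one of $P$ and $Q$ is contained in $Y$. At each conflict we put a mark on every vertex of one of them:
\begin{enumerate}
\item[(a)] if both are contained in $Y$, mark the one with fewer vertices (either one in a tie);
\item[(b)] otherwise, mark the one contained in $Y$.
\end{enumerate}
The marked vertices lie in $Y$ and have total weight at least $\min\{w(P),w(Q)\}$. When $v$ is marked in case~(a), the number of vertices in its component at least doubles, so this happens at most $\log n$ times. After $v$ is marked in case~(b), its component is never again contained in $Y$, so this happens at most once. Each vertex therefore gets at most $L$ marks, and $\sum\min\{w(P),w(Q)\}\le L\,w(Y)$.
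\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It remains to pay for rebalancing. Let $h_i$ be the home coloring of phase $i$, and let $F_i$ be the cost of the flips in that phase. For $i<k$, phase $i$ ends with a coloring $c$ such that $d(c,h_i)\le F_i$. By Lemma~\ref{lem:rebalance} and $h_0=c_0$, the call that follows costs
\[
d(c,h_{i+1})\le d(c,h_i)+d(h_i,c_0)+d(c_0,h_{i+1})\le F_i+2\,\OPT .
\]
The total cost of the algorithm is thus at most $2F+2k\,\OPT$.

For $0<i<k$, some load rises during phase $i$ from at most $(1+\eps/2)B$ to more than $(1+\eps)B$, so $F_i>\eps B/2$. Lemma~\ref{lem:flips} and $w(Y)\le 2B$ give $F\le 8LB$, and hence $k\le 1+16L/\eps$. Lemmas~\ref{lem:Y} and~\ref{lem:flips} give $F\le 24L\,\OPT/\eps$. Therefore
\[
2F+2k\,\OPT\le\Bigl(2+\frac{80L}{\eps}\Bigr)\OPT .\qedhere
\]
\end{proof}

\appendix

\section{Lower bound}\label{app:lower}

The following is the pairing construction of~\cite{AMPT} and~\cite[Theorem~4]{RW}.

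\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $n\ge4$ be even, let all weights be $1$, and let $c_0$ give each color $n/2$ vertices. First request a perfect matching between the two color classes. From then on, every proper coloring splits each component evenly, so capacities play no role.

Choose $m$ of the matching edges, where $m$ is the power of two with $n/4<m\le n/2$. In each of $\log m$ rounds, pair up the components on their $2m$ endpoints. Join each pair in turn by an edge between independent, uniformly random vertices of its two components. Whatever the algorithm has done so far, this edge is a conflict with probability $1/2$. A conflict forces a flip of one of the two components, which have equal size. So each round costs at least $m/2$ in expectation, and some fixed sequence $\sigma$ has expected cost at least $(m/2)\log m$.

The final graph is a forest containing the matching. An offline algorithm can move at once to a proper, and hence balanced, coloring of it by recoloring at most $2m$ vertices. The competitive ratio is therefore at least $(\log m)/4=\Omega(\log n)$.
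\end{proof}

\end{document}
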